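\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bn}{\overline\nabla}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\nb}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[The thin film limit of Hele-Shaw flow]
{The thin film limit of Hele-Shaw flow:\\ Critical data and sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hele-Shaw flow with surface tension in a thin periodic layer
converges to the Thin Film equation under scaling critical assumptions: the
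limit profile is continuous and positive, and the initial slopes stay below a
fixed constant. This holds in every dimension, with or without gravity, for as
long as the limit solution stays positive and regular. For Lipschitz data the
error at positive times is of order $\eps^2$, where $\eps$ is the aspect ratio.
An expansion with error $\eps^\theta$ costs exactly $\theta$ derivatives of the
initial datum. For global limit solutions in the physical dimensions, and
gravity above the instability threshold, all estimates are uniform in time.
\end{abstract}
\maketitle

\section{Introduction and main results}

A liquid layer that is much shallower than it is wide is usually described by a
lubrication equation instead of the full moving boundary problem. To justify
this, one has to say for which initial shapes, for how long, and how accurately
the two descriptions agree. We study these questions for Hele-Shaw (Darcy) flow
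driven by surface tension.

The previous results known to us concern two-dimensional flow. Giacomelli and
Otto \cite{GO} treat spreading droplets by variational methods, assuming that
smooth solutions of the moving boundary problem exist. Kn\"upfer and Masmoudi
\cite{KM} treat a moving contact point with prescribed angle. For layers of
positive thickness, Matioc and Prokert \cite{MP}, following the work of
G\"unther and Prokert \cite{GP} on Stokes flow, prove existence and an expansion
to any order on compact time intervals. They obtain an error $\eps^n$ in $H^s$,
$s\ge10$, for data in $H^\beta$. The exponent $\beta$ given by their proof grows
like $(n+5s)^2/2$, and equals $1432$ for $s=10$, $n=2$. Bocchi and Gancedo
\cite{BG} include gravity and obtain the order $\eps^2$ in Wiener spaces, for
small perturbations of a flat layer.

Our aim is to treat positive layers of arbitrary amplitude at the regularity
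dictated by scaling, and to determine the exact cost in derivatives of each
order of approximation.

Let $\TT=(\RR/2\pi\mathbb Z)^d$, $d\ge1$, and $g\in\RR$. The operators $\nabla$,
$\Delta$, $\dv$ act on $x\in\TT$. The liquid fills the region
$0<Y<\eps h(t,x)$. With suitably scaled time and (negative) pressure $p$, the
problem reads
\begin{equation}\label{HS}
\left\{\begin{array}{rcll}
\Delta p+\p_Y^2p&=&0&\text{for }0<Y<\eps h,\\
\p_Yp&=&0&\text{for }Y=0,\\
p&=&f_\eps(h)&\text{for }Y=\eps h,\\
\p_th+\dv\big(\eps^{-1}\int_0^{\eps h}\nabla p\,dY\big)&=&0&\text{on }\TT,
\end{array}\right.
\end{equation}
where
\[
f_\eps(h):=\dv\frac{\nabla h}{\sqrt{1+\eps^2|\nabla h|^2}}-gh .
\]
Gravity is stabilizing if $g>0$ and destabilizing if $g<0$. For $d=1$ and $g=0$,
reflection in $Y=0$ gives the thread problem of \cite{MP}. Formally $p$ becomes
independent of $Y$ as $\eps\downarrow0$, which leads to the Thin Film equation
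\begin{equation}\label{TF}
\p_th+\dv\big(h\nabla(\Delta h-gh)\big)=0 .
\end{equation}
We regard \eqref{TF} as the case $\eps=0$ of \eqref{HS}. By a \emph{solution} on
$[0,T]$ we mean a positive $h\in C([0,T]\times\TT)$ that is smooth and satisfies
the equations for $t>0$.

Fix a positive $h^*\in C(\TT)$. By Proposition \ref{P:flow} below, \eqref{TF}
has a unique maximal solution $h_0$ with $h_0(0)=h^*$, defined on an interval
$[0,T^*)$. We call $T$ \emph{admissible} if
\[
0<T<T^*,\qquad\text{or}\qquad T=T^*=\infty,\quad d\le3,\quad g>-1 .
\]
In the second case $[0,T]$ stands for $[0,\infty)$. In the three theorems below,
$T$ is any admissible time.

\begin{theorem}\label{T1}
There are constants $0<\delta_0<\delta_0'$, depending only on $d$, $\min h^*$
and $\max h^*$, with the following property. Let $h^*_\eps$ be Lipschitz
functions with
\begin{equation}\label{hyp}
\|h_\eps^*-h^*\|_\infty\to0\quad(\eps\downarrow0),\qquad
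\eps\|\nabla h^*_\eps\|_\infty\le\delta_0 .
\end{equation}
For small $\eps$, problem \eqref{HS} has exactly one solution $h_\eps$ on
$[0,T]$ with $h_\eps(0)=h_\eps^*$ and
$\limsup_{t\downarrow0}\eps\|\nabla h_\eps(t)\|_\infty\le\delta_0'$. As
$\eps\downarrow0$,
\[
\sup_{0\le t\le T}\|h_\eps(t)-h_0(t)\|_\infty\to0,\qquad
\sup_{t_0\le t\le T}\|h_\eps(t)-h_0(t)\|_{C^m}\to0
\]
for all $t_0\in(0,T)$ and $m\in\mathbb N$.
\end{theorem}

Both quantities in \eqref{hyp} are critical. For $g=0$, the supremum norm is
invariant under the scaling $(x,t)\mapsto(\mu x,\mu^4t)$ of \eqref{TF}, and the
physical slope $\eps\nabla h$ is invariant under the scaling
$(x,Y,t)\mapsto(\mu x,\mu Y,\mu^3t)$ of Hele-Shaw flow. Note that the slopes need
not tend to zero. If $h^*$ is Lipschitz we may take $h^*_\eps=h^*$, and then no
smallness condition remains. We make this choice in the next two theorems.

\begin{theorem}\label{T2}
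Let $h^*$ be positive and Lipschitz, $t_0\in(0,T)$ and $m\in\mathbb N$. There is
a constant $C$ such that for small $\eps$
\[
\|h_\eps(t)-h_0(t)\|_\infty\le\frac{C\eps^2}{\eps+\min\{t,1\}^{1/4}}
\quad(0\le t\le T),\qquad
\sup_{t_0\le t\le T}\|h_\eps(t)-h_0(t)\|_{C^m}\le C\eps^2 .
\]
\end{theorem}

Let $C^s_*=B^s_{\infty,\infty}(\TT)$ denote the H\"older--Zygmund spaces. For
noninteger $s>0$ they are the usual H\"older spaces.

\begin{theorem}\label{T3}
Let $\gamma,\theta>0$ and $\gamma+\theta>1$.
\begin{itemize}
\item[\rm(i)] For every positive $h^*\in C_*^{\gamma+\theta}$ there are a
constant $C$ and functions $h_j\in C([0,T],C_*^\gamma)$, $0<2j<\theta$,
independent of $\eps$, such that for small $\eps$
\begin{equation}\label{exp}
\sup_{0\le t\le T}\Big\|h_\eps(t)-\sum_{0\le2j<\theta}\eps^{2j}h_j(t)
\Big\|_{C_*^\gamma}\le C\eps^\theta .
\end{equation}
\item[\rm(ii)] There is a positive $h^*\in C_*^{\gamma+\theta}$ for which the
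left side of \eqref{exp} is not $o(\eps^\theta)$, however small $T$ is.
\end{itemize}
\end{theorem}

The correctors $h_j$ solve the linear parabolic equations \eqref{hj} with zero
initial values. For $d=1$ we have $H^{s+n+1}\subset C_*^{s+n+1/2}$ and
$C_*^{s+1/2}\subset H^s$. Hence the error estimate in the main theorem of
\cite{MP} holds with $\beta=s+n+1$; in the example above, $1432$ becomes $13$.
The case $T=\infty$ includes data far from constant. For $d=1$ and $g=0$ it
applies whenever $\int|\p_xh^*|^2<6M^2/\pi$, where $M$ is the mean of $h^*$
(Remark \ref{R:glob}).

We do not treat profiles that touch zero, or times beyond $T^*$. Whether
\eqref{TF} with $g=0$ can rupture in finite time is, to our knowledge, open; see
\cite{HJ} for smaller mobility exponents. We also do not know whether the bound
on the slope in \eqref{hyp} can be dropped.

Section \ref{S2} introduces the norms. In Section \ref{S3} we solve the problem
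locally in time, uniformly in $\eps\ge0$. Section \ref{S4} contains the series
expansion, and the theorems are proved in Section \ref{S5}.

The main difficulty is that \eqref{HS} is of fourth order on scales larger than
$\eps$ and of third order on smaller ones. We use norms that follow the
smoothing length through both regimes, and we estimate the pressure and the
height together. A weight in the distance to the free surface prevents a
logarithmic loss at the Lipschitz level. The solution then depends
holomorphically on the datum. A crude expansion with a large loss of
derivatives is therefore Lipschitz in the datum, and summing it over dyadic
regularizations of $h^*$ removes the loss.

Several tools are borrowed. The fixed point argument in critical norms with
analytic dependence follows Koch and Lamm \cite{KL}. The dyadic regularization
goes back to Bona and Smith \cite{BS}, and the translation argument for
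smoothness to Angenent \cite{An}. Regularizing changes of variables and
expansions in terms of the bottom potential are standard for water waves
\cite{La}, and the depth-averaged form of \eqref{HS} is used in \cite{BG}. For
fixed $\eps$, well-posedness in subcritical Sobolev spaces is due to
H.\,Q.~Nguyen \cite{Ng}. Chen, Hu and Q.-H.~Nguyen \cite{CHN1,CHN2} use
time-weighted Schauder estimates near a smooth reference profile for two-phase
problems at, or logarithmically close to, the Lipschitz level. These results
are not uniform in the depth.

\section{Scaled norms and an extension operator}\label{S2}

Functions may be complex valued, and $|\nabla h|^2$ then means
$\nabla h\cdot\nabla h$. We fix numbers $0<b_-<b_+$, a smooth real reference
profile $b$ with $b_-\le b\le b_+$, and a noninteger $\sigma>1$. In Sections
\ref{S2} and \ref{S3}, the constants $c$, $C$ and those in $\lesssim$, $\approx$
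depend only on $d,\sigma,b_\pm$. Constants $C_b$ may also depend on $g$ and on
bounds for finitely many derivatives of $b$.

Choose a radial $\chi\in C_c^\infty(\{|\xi|<1\})$ with $\chi=1$ for
$|\xi|\le1/2$. Put $S_\mu=\chi(\mu D)$ and $P_k=S_{1/(2k)}-S_{1/k}$, where $k$
always runs through $1,2,4,\dots$. Then $u$ is the sum of its mean and of the
$P_ku$, and $\|u\|_{C^s_*}=\|u\|_\infty+\sup_kk^s\|P_ku\|_\infty$. For
$0\le r\le1$ let
\[
|u|_{\sigma,r}:=\|u\|_\infty+r^\sigma[u]_\sigma,
\]
where $[u]_\sigma$ is the H\"older seminorm of order $\sigma$, and the second
term is omitted if $r=0$. For integers $m$ let
$|u|_{m,r}:=\sum_{i\le m}r^i\|\nabla^iu\|_\infty$.

We use the following standard facts, see \cite[Ch.~2]{BCD}. Uniformly in $r>0$,
norms of lower order are bounded by those of higher order, and
$|u|_{\sigma,r}$ is comparable to the supremum of the same norms taken over
balls of radius $r$. Moreover,
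\begin{gather*}
|u|_{\sigma,r}\approx\|u\|_\infty+\sup_k(kr)^\sigma\|P_ku\|_\infty,\qquad
|u|_{\sigma+1,r}\approx\|u\|_\infty+r|\nabla u|_{\sigma,r},\\
|uv|_{\sigma,r}\lesssim|u|_{\sigma,r}|v|_{\sigma,r},\qquad
|\psi(\mu D)u|_{\sigma,r+\mu}\lesssim|u|_{\sigma,r}\quad
\text{for fixed }\psi\in C_c^\infty .
\end{gather*}
We say that a symbol $a(\xi)$ has \emph{size $B$ at frequency $k$} if
$k^i|\nabla_\xi^ia|\lesssim B$ for $k/4\le|\xi|\le4k$ and $i\le d+1$. In that
case $\|a(D)P_ku\|_\infty\lesssim B\|P_ku\|_\infty$.

Given $\eps\ge0$ and an initial length $\lambda\ge0$, define the smoothing
length $\rho=\rho(t)$ and $\ell=\ell(t)$ by
\begin{equation}\label{rho}
\rho^3(\rho+\eps)=\lambda^3(\lambda+\eps)+t,\qquad\ell:=\rho+\eps .
\end{equation}
Then $\lambda\le\rho\le\lambda+t^{1/4}$ and $dt\approx\rho^2\ell\,d\rho$. With a
small number $\ell_1\le1$ to be chosen, we always assume
\[
\eps,\lambda\in[0,\ell_1/4],\qquad0\le t\le\tau\le(\ell_1/2)^4,
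\]
so that $\ell\le\ell_1$. On the strip $\Omega=\TT\times(0,\eps)$, with
coordinates $(x,y)$, we write $\bn=(\nabla,\p_y)$,
$\av F=\eps^{-1}\int_0^\eps F\,dy$, and $r=r(y):=\rho+\eps-y\in[\rho,\ell]$. The
components of a vector field $F$ are $F_x$ and $F_y$. For $v,\varphi$ on $\TT$
and $F,a$ on $\Omega$ set
\begin{align*}
\|v\|_{(\rho)}&:=\|v\|_\infty+\ell|\nabla v|_{\sigma+2,\rho},&
\nb\varphi&:=\rho\ell|\varphi|_{\sigma+1,\rho},\\
\nn F&:=\rho^{3/2}\ell\sup_yr^{1/2}|F(\cdot,y)|_{\sigma,r},&
|a|_*&:=\sup_y|a(\cdot,y)|_{\sigma,r}.
\end{align*}
These expressions increase with $\rho$, and $\nn{aF}\lesssim|a|_*\nn F$. Initial
values are measured in $\|\cdot\|_{(\lambda)}$. In particular,
$\|v\|_{(0)}=\|v\|_\infty+\eps\|\nabla v\|_\infty$.

If $\eps=0$, we replace $\Omega$ by $\TT$, omit all $y$-components, and let
$\av$ be the identity and $r=\rho$. If also $\lambda=0$, initial values are taken
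in $C(\TT)$.

For $\alpha\in\{0,1/4\}$ let $\omega:=(\ell/\rho)^\alpha\ge1$. Let $X^\alpha$ be
the Banach space of pairs of measurable functions $v(t,x)$, $w(t,x,y)$ with
finite norm
\[
\|(v,w)\|_{X^\alpha}:=\operatorname*{ess\,sup}_{0<t<\tau}\omega^{-1}
\big(\|v\|_{(\rho)}+\nn{\bn w}+\nb{w|_{y=\eps}}\big).
\]
We write $X=X^0$. The value $\alpha=1/4$ is used only with $\lambda=0$.

\begin{lemma}\label{L:ext}
{\rm(a)} Let $\eps>0$, $h=b+v$ and $Y_h(x,y):=y\,(S_{\eps-y}h)(x)$. Then
$Y_h=0$ for $y=0$, $Y_h=\eps h$ for $y=\eps$, and
\[
|\p_yY_h-b|_*+|\nabla Y_h|_*\le C\|v\|_{(\rho)}+C_b\ell .
\]
{\rm(b)} We have $\nn w\lesssim\ell\big(\nn{\bn w}+\nb{w|_{y=\eps}}\big)$.
\end{lemma}

\begin{proof}
(a) Put $\mu=\eps-y$, so that $r=\rho+\mu$. We have
$\nabla Y_h=yS_\mu\nabla h$ and
$\p_yY_h=S_\mu h-y(\nabla\chi)(\mu D)\cdot Dh$. The contribution of $v$ is
therefore bounded by $C(|v|_{\sigma,\rho}+\eps|\nabla v|_{\sigma,\rho})$. The
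contribution of $b$ is at most $C_b\eps$.

(b) Let the bracket equal $1$. Integration from $y=\eps$ gives
$\|w(\cdot,y)\|_\infty\lesssim\rho^{-3/2}\ell^{-1}r^{1/2}$. The same bound holds
for $r|\nabla w(\cdot,y)|_{\sigma,r}$, and hence for $|w(\cdot,y)|_{\sigma,r}$.
It remains to use $r\le\ell$.
\end{proof}

\section{Uniform estimates for the transformed problem}\label{S3}

If $h$ is real and $\|h-b\|_{(\rho)}$ and $\ell$ are small, then
$(x,y)\mapsto(x,Y_h)$ is a diffeomorphism of $\Omega$ onto the liquid domain.
With $w(x,y)=p(x,Y_h(x,y))$, problem \eqref{HS} becomes the case $F=0$,
$\varphi=0$ of
\begin{equation}\label{N}
\left\{\begin{array}{l}
U=A(h)\bn w+F,\qquad\bn\cdot U=0\ \text{ in }\Omega,\qquad U_y|_{y=0}=0,\\[.5ex]
w|_{y=\eps}=f_\eps(h)+\varphi,\qquad\p_th+\dv\av U_x=0,
\end{array}\right.
\end{equation}
where
\[
A(h):=\begin{pmatrix}\p_yY_h\,I&-\nabla Y_h\\
-\nabla Y_h^\top&(1+|\nabla Y_h|^2)/\p_yY_h\end{pmatrix}.
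\]
The terms $F$ and $\varphi$ will be used for approximate solutions. We compare
\eqref{N} with the linear problem
\begin{equation}\label{L}
\left\{\begin{array}{l}
U=A_b\bn w+F,\qquad\bn\cdot U=0\ \text{ in }\Omega,\qquad U_y|_{y=0}=0,\\[.5ex]
w|_{y=\eps}=\Delta v+\varphi,\qquad\p_tv+\dv\av U_x=R,\qquad v(0)=v_0,
\end{array}\right.
\end{equation}
where $A_b:=\operatorname{diag}(bI,1/b)$. For $\eps=0$ we set $A(h)=hI$,
$A_b=bI$, and omit the conditions on $\bn\cdot U$ and $U_y$. The equations are
understood weakly. The size of the data in \eqref{L} is
\[
\mathcal D:=\|v_0\|_\infty^\alpha\|v_0\|_{(\lambda)}^{1-\alpha}
+\operatorname*{ess\,sup}_{0<t<\tau}\omega^{-1}
\big(\nn F+\nb\varphi+\ell_1^{1/2}\rho^2\ell|R|_{\sigma,\rho}\big).
\]
By \eqref{rho},
\begin{equation}\label{int}
\int_0^t\frac{\omega}{\rho^2\ell}\,dt'\lesssim\rho(t)\,\omega(t).
\end{equation}
Thus $U$ and $R$ are integrable in time with values in $L^\infty$. In particular
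$v$ is weakly continuous, the initial condition makes sense, and the bounds on
$v$ hold for every $t>0$.

\begin{lemma}\label{L:const}
If $b$ is constant, then \eqref{L} has a unique solution in $X^\alpha$, and
$\|(v,w)\|_{X^\alpha}\lesssim\mathcal D$.
\end{lemma}

\begin{proof}
Each Fourier mode is determined uniquely by the formulas below, so it suffices
to prove the estimate.

\emph{Step 1: The pressure.} We show that at each time, with $f=w|_{y=\eps}$,
\begin{equation}\label{ell}
\nn{\bn w}\lesssim\nn F+\nb f .
\end{equation}
This is trivial for $\eps=0$. Let $\eps>0$ and let the right side equal $1$. The
mean of $\bn w$ over $\TT$ is that of $-bF_ye_y$. For $\xi\ne0$ put $\mu=b|\xi|$
and
\[
E(y)=\frac{\cosh\mu y}{\cosh\mu\eps},\qquad
\Gamma(y,y')=\frac{\cosh(\mu\min\{y,y'\})\,\sinh(\mu(\eps-\max\{y,y'\}))}
{\mu\cosh\mu\eps}.
\]
Then
\[
\hat w(y)=E(y)\hat f+b\int_0^\eps
\big(\Gamma\,i\xi\cdot\hat F_x-\p_{y'}\Gamma\,\hat F_y\big)\,dy' .
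\]
The function $2\mu(1+e^{-2\mu\eps})\Gamma$ is a signed sum of four exponentials
$e^{-\mu\zeta}$ with $\zeta\ge|y-y'|$, and $\p_y\p_{y'}\Gamma$ has the singular
part $\delta(y-y')$. Consequently $W:=\bn w+bF_ye_y$ satisfies
\[
\|P_kW(y)\|_\infty\lesssim ke^{-ck(\eps-y)}\|P_kf\|_\infty
+\int_0^\eps ke^{-ck|y-y'|}\|P_kF(y')\|_\infty\,dy' .
\]
With $r'=r(y')$ we know that
\[
\rho^2\ell\|P_kf\|_\infty\lesssim\rho(1+k\rho)^{-\sigma-1},\qquad
\rho^2\ell\|P_kF(y')\|_\infty\lesssim(\rho/r')^{1/2}(1+kr')^{-\sigma}.
\]
For the first term we use $1+kr\le(1+k\rho)(1+k(\eps-y))$. For the second we
substitute $\zeta=kr'$ and use
\[
\int_0^\infty e^{-c|kr-\zeta|}\zeta^{-1/2}(1+\zeta)^{-\sigma}\,d\zeta
\lesssim(1+kr)^{-\sigma-1/2}.
\]
Together these give
\[
\rho^2\ell\|P_kW(y)\|_\infty\lesssim
(\rho/r)^{1/2}\,(kr)^{1/2}(1+kr)^{-\sigma-1/2}.
\]
The sum of the right side over $k$, and its supremum after multiplication by
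$(kr)^\sigma$, are both $\lesssim(\rho/r)^{1/2}$. This proves \eqref{ell}. Since
$\nb{\Delta v}\lesssim\|v\|_{(\rho)}$, it remains to estimate $v$.

\emph{Step 2: The equation for $v$.} Let $\mathcal D=1$. We have
$\eps(\p_tv-R)=U_y|_{y=\eps}$. Testing $\bn\cdot U=0$ with $E(y)e^{-i\xi\cdot x}$
yields
\begin{equation}\label{veq}
\p_t\hat v+a(\xi)\hat v=\hat Q+\hat R,\qquad
\hat Q:=G(\xi)\hat\varphi+\av\big(E'\hat F_y-Ei\xi\cdot\hat F_x\big),
\end{equation}
where
\[
G(\xi):=\eps^{-1}|\xi|\tanh(b\eps|\xi|),\qquad a(\xi):=|\xi|^2G(\xi).
\]
For $\eps=0$ this holds with $G=b|\xi|^2$ and $E=1$. The function $Q$ has mean
zero. Put $\nu_k=k/(1+\eps k)$ and $a_k=k^3\nu_k$. At frequency $k$, the symbol
$G$ has size $k\nu_k$, the symbol $e^{-ta}$ has size $e^{-cta_k}$, and $\xi E$
and $E'$ have size $ke^{-ck(\eps-y)}$. As $\av(ke^{-ck(\eps-y)})\lesssim\nu_k$,
\begin{equation}\label{Qk}
\|P_kQ\|_\infty\lesssim\nu_k(1+k\rho)^{-\sigma}\frac{\omega}{\rho^2\ell}.
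\end{equation}

\emph{Step 3: The contribution of $Q$.} Let
$v_k(t)=\int_0^te^{-(t-t')a(D)}P_kQ(t')\,dt'$. We claim that
\begin{equation}\label{vk}
\|v_k\|_\infty\lesssim\omega
\begin{cases}\nu_k\rho,&k\rho\le1,\\
(k\ell)^{-1}(k\rho)^{-\sigma-2},&k\rho\ge1.\end{cases}
\end{equation}
The first bound follows from \eqref{int} and \eqref{Qk}. If $k\rho\ge1$, then
$1\le\nu_k\ell\le k\rho$. For $t-t'\le\rho^3\ell/2$, the values of
$\rho,\ell,\omega$ at $t'$ and at $t$ are comparable. This part of the integral
is therefore bounded by $a_k^{-1}$ times the right side of \eqref{Qk}, which is
the bound claimed. On the remaining part, $(t-t')a_k\ge(k\rho)^3/2$. By
\eqref{int} it contributes at most
\[
Ce^{-c(k\rho)^3}\nu_k\rho\,\omega\le
Ce^{-c(k\rho)^3}(k\rho)^2(k\ell)^{-1}\omega .
\]
This proves \eqref{vk}. Since $\nu_k\le\min\{k,1/\ell\}$ for $k\rho\le1$,
summation gives $\|\sum_kv_k\|_{(\rho)}\lesssim\omega$.

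\emph{Step 4: The contributions of $R$ and $v_0$.} The function $\ell_1^{1/2}R$
satisfies \eqref{Qk} without the factor $\nu_k$. For $k\rho\ge1$ this improves
\eqref{vk} by the factor $\nu_k^{-1}\le\ell$. The mean and the blocks with
$k\rho\le1$ are each $\lesssim\rho\omega$, so together they contribute at most
$C(\rho\log(2/\rho)+\ell)\omega\lesssim\ell_1^{1/2}\omega$. Hence the
contribution of $R$ is $\lesssim\omega$.

The operators $e^{-ta(D)}$ are uniformly bounded on $L^\infty$. Indeed, for
$ta_k\le1$ the symbol $1-e^{-ta}$ has size $ta_k$ at frequency $k$, and
$a_{2k}\ge8a_k$. For $\rho\le2\lambda$ it follows that
$\|e^{-ta(D)}v_0\|_{(\rho)}\lesssim\|v_0\|_{(\lambda)}$. For $\rho>2\lambda$ we
have $t\ge\rho^3\ell/2$, and so
$|e^{-ta(D)}u|_{\sigma+3,\rho}\lesssim\|u\|_\infty$ for all $u$. Applying this
to $v_0$ and to $\nabla v_0$ gives
\[
\|e^{-ta(D)}v_0\|_{(\rho)}\lesssim\|v_0\|_\infty
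+\eps\min\{\|\nabla v_0\|_\infty,\rho^{-1}\|v_0\|_\infty\}
\lesssim\omega\|v_0\|_\infty^\alpha\|v_0\|_{(\lambda)}^{1-\alpha}.\qedhere
\]
\end{proof}

\begin{prop}\label{P:lin}
The conclusion of Lemma \ref{L:const} holds for variable $b$ if
$\ell_1\le1/C_b$. The constant in the estimate depends only on $d,\sigma,b_\pm$.
\end{prop}

\begin{proof}
Let $\eta>0$. Choose finitely many smooth functions $0\le\zeta\le1$ on $\TT$
such that the interiors of the sets $\{\zeta=1\}$ cover $\TT$, and such that on
$\operatorname{supp}\zeta$ the function $b$ differs by at most $\eta$ from a
constant $b_\zeta\in[b_-,b_+]$. If $\ell_1$ is small, every ball of radius
$\ell_1$ lies in one of the sets $\{\zeta=1\}$. Hence
\[
\|(v,w)\|_{X^\alpha}\lesssim\max_\zeta\|(\zeta v,\zeta w)\|_{X^\alpha},
\]
with a constant independent of $\eta$.

Let $(v,w)\in X^\alpha$ solve \eqref{L}, and put $K=U_x\cdot\nabla\zeta$. The
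field $\zeta U-e_y\int_0^yK$ is divergence free. So $(\zeta v,\zeta w)$ solves
\eqref{L} with the constant $b_\zeta$ and the data $\zeta v_0$,
\begin{align*}
F'&=\zeta F+\zeta(A_b-A_{b_\zeta})\bn w-b_\zeta w\bn\zeta
-e_y\textstyle\int_0^yK\,dy',\\
\varphi'&=\zeta\varphi-2\nabla\zeta\cdot\nabla v-v\Delta\zeta,\qquad
R'=\zeta R+\av K .
\end{align*}
Let $C_\zeta$ denote constants depending on the cutoffs and on $b$. Then
$|\zeta(A_b-A_{b_\zeta})|_*\lesssim\eta+C_\zeta\ell$ and
$\nn K\le C_\zeta\nn U$. Since $r$ decreases in $y$,
\[
\nn{\textstyle\int_0^yK}\le\eps\nn K,\qquad
\rho^2\ell|\av K|_{\sigma,\rho}\le\nn K .
\]
Further, $\nb{2\nabla\zeta\cdot\nabla v+v\Delta\zeta}\le
C_\zeta\ell\|v\|_{(\rho)}$, and Lemma \ref{L:ext}(b) bounds $w\bn\zeta$. For
small $\ell_1$, Lemma \ref{L:const} now gives
\[
\|(v,w)\|_{X^\alpha}\le C\mathcal D
+C\big(\eta+C_\zeta\ell_1^{1/2}\big)\|(v,w)\|_{X^\alpha}.
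\]
Choosing first $\eta$ and then $\ell_1$ small, we obtain the estimate and
uniqueness.

The estimate is uniform for the profiles $b^s=(1-s)b_-+sb$, $0\le s\le1$. If
\eqref{L} is solvable for $b^s$, then it is solvable for $b^{s'}$ with
$|s'-s|\le c$: move $(A_{b^{s'}}-A_{b^s})\bn w$ into $F$ and sum a Neumann
series. Existence follows by starting from $s=0$.
\end{proof}

\begin{prop}\label{P:flow}
There are $0<\delta<\delta_1$, depending only on $d,\sigma,b_\pm$, such that the
following holds for $\ell_1\le1/C_b$. Let $\mathcal B$ be the closed ball of
radius $\delta_1$ in $X$.
\begin{itemize}
\item[\rm(i)] If $\|u-b\|_{(\lambda)}<\delta$, then \eqref{N} with $F=0$,
$\varphi=0$, $h(0)=u$ has exactly one solution with $(h-b,w)\in\mathcal B$. It is
holomorphic in $u$, does not depend on $\lambda$, and satisfies
\[
\|(h-b,w)\|_X\le C\|u-b\|_{(\lambda)}+C_b\ell_1^2\le\delta_1/2 .
\]
We write $h(t)=\Phi_\eps(t)u$.
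\item[\rm(ii)] Let $(h,w)$ solve \eqref{N} with $F=0$, $\varphi=0$, and let
$(\tilde h,\tilde w)$ solve \eqref{N} with general $F,\varphi$. If $(h-b,w)$ and
$(\tilde h-b,\tilde w)$ lie in $\mathcal B$, and $v_0=h(0)-\tilde h(0)$, then
\[
\|(h-\tilde h,w-\tilde w)\|_{X^\alpha}\lesssim
\|v_0\|_\infty^\alpha\|v_0\|_{(\lambda)}^{1-\alpha}
+\operatorname*{ess\,sup}_t\big(\nn F+\nb\varphi\big).
\]
\item[\rm(iii)] For real $u$, the function $\Phi_\eps(\cdot)u$ is a solution of
\eqref{HS} on $[0,\tau]$. If $\eps>0$ and $\lambda=0$, then
$\|\Phi_\eps(t)u-u\|_\infty\lesssim\rho/\eps$.
\item[\rm(iv)] Every solution $h$ of \eqref{HS} on $[0,\tau]$ with
$\|h(t)-b\|_{(0)}<\delta$ for all small $t\ge0$ equals $\Phi_\eps(\cdot)h(0)$.
\end{itemize}
\end{prop}

\begin{proof}
(i), (ii). With $h=b+v$, the unperturbed problem \eqref{N} is \eqref{L} with
$R=0$ and
\[
(F,\varphi)=\mathcal N(v,w):=\big((A(h)-A_b)\bn w,\ f_\eps(h)-\Delta v\big).
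\]
Fix $t$ and suppose that
$\|v\|_{(\rho)}+\nn{\bn w}+\nb{w|_{y=\eps}}\le3\delta_1$, where $\delta_1$ is
small and $C_b\ell_1\le\delta_1^2$. By Lemma \ref{L:ext}(a) and the product
estimate, $A(h)$ is holomorphic in $v$ and $|A(h)-A_b|_*\lesssim\delta_1$. Next,
\[
f_\eps(h)-\Delta v=\dv\Big(\big((1+|\eps\nabla h|^2)^{-1/2}-1\big)\nabla h\Big)
+\Delta b-gh,
\]
and $\ell|\nabla h|_{\sigma+2,\rho}\lesssim\delta_1$. So this expression is
holomorphic in $v$, and its norm $\nb\cdot$ is at most
$C\delta_1^3+C_b\ell_1^2$. Altogether $\mathcal N$ is holomorphic and bounded by
$C\delta_1^2$. By Cauchy's estimates it has Lipschitz constant $C\delta_1$ on
the ball of radius $\delta_1$, at each fixed time. Also
$\mathcal N(0,0)=(0,f_\eps(b))$ has norm at most $C_b\ell_1^2$.

For small $\delta_1$ and $\delta$, Proposition \ref{P:lin} and the contraction
principle give (i) and (ii). The norm of $X$ increases with $\lambda$, so
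uniqueness implies independence of $\lambda$.

(iii). For real $u$ the solution is real and $h$ is positive, and $w$ is the
pull-back of the pressure. For small $z\in\mathbb C^d$, add the term
$R=z\cdot\nabla(b+v)$ to the fixed point problem. It remains a contraction, and
its solution is holomorphic in $z$. For real $z$, uniqueness shows that this
solution is the translate $(h,w)(t,x+tz)$. Thus $h(t,\cdot)$ is real analytic,
with bounds that are locally uniform in $t>0$. Smoothness in $t$ follows from
the equation.

If $\eps>0$ we may take $\lambda=0$. Then $\eps\p_th=U_y|_{y=\eps}$ and
\eqref{int} give the stated estimate, and hence continuity at $t=0$. If $\eps=0$
and $u$ is smooth, we may take $\lambda>0$. Then $h$ is bounded in $C^1$ and
weakly continuous, hence continuous. For continuous $u$ use density and (ii).

(iv). If $h$, and hence $w$, is smooth up to the initial time, then the norm of
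$(h-b,w)$ in $X$, with $\lambda=0$, tends to $\|h(0)-b\|_{(0)}$ as the time
interval shrinks. By (ii), two smooth solutions that agree at a time when
$\|h-b\|_{(0)}<\delta_1$ therefore agree shortly afterwards. In the same way,
$h(s+t)=\Phi_\eps(t)h(s)$ for small $s>0$, first for small $t$ and then for
$t\le\tau-s$. So $(h-b,w)(s+\cdot)$ has norm at most $\delta_1/2$. Letting
$s\downarrow0$ we find $(h-b,w)\in\mathcal B$, and (i) applies.
\end{proof}

For $\eps=0$ this gives the maximal solution $h_0$ of the introduction. By (iv),
real solutions with small slope that are constructed with different $b$ or
$\sigma$ coincide. We use this without further comment.

\section{Approximation by power series in $\eps^2$}\label{S4}

In this section $0\le\eps\le\lambda$ and $\lambda>0$. Then
$r\approx\ell\approx\rho\approx\lambda+t^{1/4}$, so the norms for $\eps>0$ are
comparable to those for $\eps=0$. We fix $n\ge1$, on which constants may now
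depend, and put $\sigma'=\sigma+2n+2$.

A harmonic function that is even in $Y$ and equals $q(x)$ at $Y=0$ has the
Taylor polynomials
\[
p_n(x,Y)=\sum_{i=0}^n\frac{(-1)^iY^{2i}}{(2i)!}\Delta^iq(x).
\]
With $z=\eps^2$, problem \eqref{HS} thus becomes formally
\begin{equation}\label{formal}
\sum_{i\ge0}\frac{(-z)^ih^{2i}}{(2i)!}\Delta^iq=f_{\sqrt z}(h),\qquad
\p_th+\dv\sum_{i\ge0}\frac{(-z)^ih^{2i+1}}{(2i+1)!}\nabla\Delta^iq=0 .
\end{equation}
Insert $h=\sum z^jh_j$ and $q=\sum z^jq_j$. At order zero we get $q_0=f_0(h_0)$
and \eqref{TF}. At order $j\ge1$ we get
\begin{equation}\label{hj}
q_j=\Delta h_j-gh_j+\varphi_j,\qquad
\p_th_j+\dv(h_0\nabla q_j+h_j\nabla q_0+F_j)=0,
\end{equation}
where $\varphi_j$ and $F_j$ are polynomials in $h_i,q_i$, $i<j$, and their
derivatives. For example,
\[
\varphi_1=\tfrac12h_0^2\Delta q_0-\tfrac12\dv(|\nabla h_0|^2\nabla h_0),\qquad
F_1=-\tfrac16h_0^3\nabla\Delta q_0 .
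\]
We call these equations, for $j<n$, the \emph{hierarchy}.

\begin{lemma}\label{L:app}
Let $(h_j,q_j)_{j<n}$ solve the hierarchy on $[0,\tau]$, with
\begin{equation}\label{hjb}
|h_j|_{\sigma',\rho}+\rho^2|q_j|_{\sigma',\rho}\le B\lambda^{-2j},\qquad
\|(h_0-b,q_0)\|_X\le\delta_1/2 .
\end{equation}
Here $q_0$ is regarded as independent of $y$. There are $c,C>0$ depending on $B$
such that for $0<\eps\le c\lambda$ the function $H=\sum_{j<n}\eps^{2j}h_j$ and a
suitable $w$ solve \eqref{N} with
\[
(H-b,w)\in\mathcal B,\qquad\nn F+\nb\varphi\le C(\eps/\lambda)^{2n}.
\]
\end{lemma}

\begin{proof}
Let $H(z)=\sum_{j<n}z^jh_j$, $q(z)=\sum_{j<n}z^jq_j$, and
\[
J(z)=\sum_{i<n}\frac{(-z)^iH^{2i+1}}{(2i+1)!}\nabla\Delta^iq,\qquad
\varphi(z)=\sum_{i\le n}\frac{(-z)^iH^{2i}}{(2i)!}\Delta^iq-f_{\sqrt z}(H).
\]
For $|z|\le(2c\lambda)^2$ with $c$ small, these are holomorphic in $z$, and
$\rho^3|J|_{\sigma+1,\rho}+\rho^2|\varphi|_{\sigma+1,\rho}\le C$. By the
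hierarchy, $\varphi$ vanishes to order $n$ at $z=0$, and the Taylor polynomial
$J^\circ$ of $J$ of degree $n-1$ satisfies $\p_tH+\dv J^\circ=0$. Now put
$z=\eps^2$ and $K=J^\circ-J$. Cauchy's estimates give
\begin{equation}\label{res}
\rho^3|K|_{\sigma+1,\rho}+\rho^2|\varphi|_{\sigma+1,\rho}
\le C(\eps/\lambda)^{2n}.
\end{equation}

Let $w=p_n(x,Y_H)$. Then $w|_{y=\eps}=f_\eps(H)+\varphi$. The field
$V=(\nabla p_{n-1},\p_Yp_n)$ is divergence free in $(x,Y)$. Evaluate it at
$Y=Y_H$ and set
\[
U:=\big(\p_yY_H\,V_x,\ V_Y-\nabla Y_H\cdot V_x\big)+(K,-y\dv K).
\]
By the chain rule, $\bn\cdot U=0$, $U_y|_{y=0}=0$ and $\av U_x=J+K=J^\circ$. As
$V$ is a polynomial in $Y$, this is also true for complex $H$.

If $V$ is replaced by $(\nabla p_n,\p_Yp_n)$, the first summand of $U$ becomes
$A(H)\bn w$. The two fields differ by $\pm(Y^{2n}\nabla\Delta^nq/(2n)!,0)$.
Moreover $|Y_H|_*\le C\eps$ and $|\bn Y_H|_*\le C$. With \eqref{res} we conclude
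that $F=U-A(H)\bn w$ satisfies $\nn F\le C(\eps/\lambda)^{2n}$. The same bounds
give $\|(H-h_0,w-q_0)\|_X\le C\eps/\lambda$, which is at most $\delta_1/2$ if $c$
is small.
\end{proof}

\begin{prop}\label{P:exp}
There are $\sigma''>\sigma'$ and $\delta'>0$, depending only on
$d,\sigma,n,b_\pm$, such that the following holds for small $\ell_1$. If
$|u-b|_{\sigma'',\lambda}<\delta'$, the hierarchy has a solution $h_j[u]$,
$q_j[u]$ on $[0,\tau]$ with $h_0(0)=u$ and $h_j(0)=0$ for $j\ge1$. It is
holomorphic in $u$ and independent of $\lambda$. For $0<\eps\le\lambda$, the
remainder
\[
E_\eps[u]:=\Phi_\eps(\cdot)u-\sum_{j<n}\eps^{2j}h_j[u]
\]
satisfies $|E_\eps[u]|_{\sigma+3,\rho}\lesssim(\eps/\lambda)^{2n}$. If $\tilde u$
satisfies the same condition as $u$, then
\begin{gather}
|h_j[u]-h_j[\tilde u]|_{\sigma',\rho}+\rho^2|q_j[u]-q_j[\tilde u]|_{\sigma',\rho}
\lesssim\lambda^{-2j}|u-\tilde u|_{\sigma'',\lambda},\label{lipj}\\
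|E_\eps[u]-E_\eps[\tilde u]|_{\sigma+3,\rho}
\lesssim(\eps/\lambda)^{2n}|u-\tilde u|_{\sigma'',\lambda}.\label{lipE}
\end{gather}
\end{prop}

\begin{proof}
Put $\sigma_j=\sigma+(2n+2)(n-j)$ and $\sigma''=\sigma_0+3$. We work on the larger
ball $|u-b|_{\sigma'',\lambda}<2\delta'$. Proposition \ref{P:flow}, with $\eps=0$
and exponent $\sigma_0$, provides $(h_0,q_0)$. By decreasing $\delta'$ and
$\ell_1$ we make $(h_0-b,q_0)$ as small in $X$ as we like, for each of the
exponents $\sigma_0,\dots,\sigma_{n-1},\sigma$.

Equation \eqref{hj} is problem \eqref{L} for $(v,w)=(h_j,q_j)$ and $\eps=0$, with
\[
F=(h_0-b)\nabla q_j+h_j\nabla q_0+F_j,\qquad\varphi=-gh_j+\varphi_j .
\]
The terms containing $h_j,q_j$ are small perturbations. So Proposition
\ref{P:lin} with exponent $\sigma_j$ solves \eqref{hj} uniquely, and
holomorphically in $u$. We claim that
\[
|h_j|_{\sigma_j+3,\rho}+\rho^2|q_j|_{\sigma_j+1,\rho}\lesssim\lambda^{-2j}.
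\]
Assume this for smaller indices. In \eqref{formal}, each factor $z$ comes with
two additional derivatives, which cost $\rho^{-2}\le\lambda^{-2}$. No factor in
$F_j$ or $\varphi_j$ carries more than $2j+1$ derivatives. Hence
$\rho^3|F_j|_{\sigma_j,\rho}+\rho^2|\varphi_j|_{\sigma_j+1,\rho}\lesssim
\lambda^{-2j}$, and the claim follows. Independence of $\lambda$ follows from
uniqueness, as before.

In particular \eqref{hjb} holds. For $\eps\le c\lambda$, Lemma \ref{L:app} and
Proposition \ref{P:flow}(ii) give the bound on $E_\eps[u]$. For
$c\lambda\le\eps\le\lambda$ it holds because every term in $E_\eps[u]$ is
bounded. Finally, \eqref{lipj} and \eqref{lipE} follow from these bounds by
Cauchy's estimates on the smaller ball.
\end{proof}

\section{Proof of the main results}\label{S5}

From now on constants may depend on $h^*$, $g$, $T$ and the exponents in the
theorems, but not on $\eps$, $\lambda$, $t$. The first lemma reduces everything
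to a short initial time interval.

\begin{lemma}\label{L:cont}
Let $T$ be admissible, $0<t_1<t_2<T$ and $m\in\mathbb N$. Let $(h_j,q_j)_{j<n}$
be a smooth solution of the hierarchy on $[t_1,T]$, where $h_0$ is the given
solution of \eqref{TF} and $h_1,\dots,h_{n-1}$ have mean zero. Put
$H=\sum_{j<n}\eps^{2j}h_j$, and let $u_\eps$ be real with
$e_\eps:=\|u_\eps-H(t_1)\|_{C^1}\to0$. For small $\eps$, problem \eqref{HS} has
a solution on $[t_1,T]$ with $h_\eps(t_1)=u_\eps$, and
\[
\sup_{t_2\le t\le T}\|h_\eps(t)-H(t)\|_{C^m}\lesssim e_\eps+\eps^{2n}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $T<\infty$.} Take $\sigma>m$. The profiles $b=h_0(s)$,
$s\in[t_1,T]$, are uniformly smooth and positive. So $\ell_1$ and
$\tau\le t_2-t_1$ can be chosen independently of $s$. With $\lambda=\ell_1/4$ and
$\ell_1$ small, $(h_j,q_j)(s+\cdot)$ satisfies \eqref{hjb}. Lemma \ref{L:app} and
Proposition \ref{P:flow}(ii) give
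\[
\|\Phi_\eps(t)H(s)-H(s+t)\|_{C^\sigma}\lesssim\eps^{2n},\qquad
0\le t\le\tau,\quad s+t\le T .
\]
Proposition \ref{P:flow} with $\lambda=0$ shows that, for $u$ near $H(s)$ in
$C^1$,
\[
\|\Phi_\eps(t)u-\Phi_\eps(t)H(s)\|_{C^\sigma}\lesssim\|u-H(s)\|_{C^1},
\qquad\tau/2\le t\le\tau .
\]
Apply both estimates successively with $s=t_1+i\tau/2$, $i=0,1,\dots$. Finitely
many steps prove the assertion.

\emph{Step 2: $T=\infty$.} Let $M$ be the mean of $h^*$. We have the entropy
identity of \cite{BF},
\[
\frac{d}{dt}\int h_0\log h_0=-\int\big(|\Delta h_0|^2+g|\nabla h_0|^2\big)
\le-\min\{1,1+g\}\int|\Delta h_0|^2 .
\]
The entropy is bounded below, and $H^2\subset L^\infty$ for $d\le3$. Hence
$\|h_0(t)-M\|_\infty\to0$ along a sequence $t\to\infty$.

Use Proposition \ref{P:flow} with $b=M$ and $\lambda=0$. Constants are
stationary. For fixed $N$, the map $\Psi_\eps=\Phi_\eps(\tau)^N$ is therefore
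holomorphic and bounded on a ball around $M$ in $C^1$, uniformly in small
$\eps\ge0$. By \eqref{veq}, its derivative at $M$ is the multiplier
\begin{equation}\label{mult}
\exp\big(-tG(\xi)(|\xi|^2+g)\big),\qquad t=N\tau .
\end{equation}
Since $g>-1$, this multiplier has norm at most $Ce^{-ct}$ on the functions of
mean zero in $C^1$, uniformly in $\eps$. To see this, use its size at frequency
$k$ for large $k$, and treat the finitely many other modes separately. Fix $N$
large. By Cauchy's estimates, on a smaller ball we have
\begin{equation}\label{contr}
\|\Psi_\eps u-\Psi_\eps\tilde u\|_{C^1}\le\tfrac12\|u-\tilde u\|_{C^1}
+|\operatorname{mean}(u-\tilde u)| .
\end{equation}

Take $\eps=0$ and $\tilde u=M$. Together with the smoothing in Proposition
\ref{P:flow}, this shows that $h_0(t)\to M$ exponentially in every $C^m$. So the
operator acting on $h_j$ in \eqref{hj} tends to $\p_t+M\Delta(\Delta-g)$, whose
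spatial part is coercive on functions of mean zero. By induction on $j$ and the
usual energy estimates in Sobolev spaces, all $h_j,q_j$ are bounded in every
$C^m$ on $[t_1,\infty)$.

Step 1 therefore applies on time intervals of fixed length, with constants
independent of their position. Use it up to a large time $s_0$, after which $H$
stays well inside the ball of \eqref{contr}. The mean of $h_\eps-H$ is conserved,
so the errors $e_i=\|(h_\eps-H)(s_0+iN\tau)\|_{C^1}$ satisfy
\[
e_{i+1}\le\tfrac12e_i+C(e_\eps+\eps^{2n}).
\]
For small $\eps$ the iteration stays in the ball, and
$\sup_ie_i\lesssim e_\eps+\eps^{2n}$. Step 1 gives the bound in $C^m$ at all
intermediate times.
\end{proof}

In the following proofs $b_-=\frac12\min h^*$ and $b_+=2\max h^*$. The profile
$b$ is chosen so close to $h^*$ in $C(\TT)$ that the smallness conditions below
hold, and then $\ell_1$ and $\tau<T$ are fixed. We write $u_\lambda=S_\lambda h^*$.

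\begin{proof}[Proof of Theorem \ref{T1}]
Take $\sigma=3/2$ and $n=1$. With $\delta$ and $C\ge1$ from Proposition
\ref{P:flow}(i), put $\delta_0=\delta/(8C)$ and $\delta_0'=3\delta/4$. Let
$\|b-h^*\|_\infty\le\min\{\delta_0,\delta'/2\}$ and $C_b\ell_1^2\le\delta/8$. For
small $\eps$ we have $\|h_\eps^*-b\|_{(0)}\le3\delta_0$. So
$h_\eps=\Phi_\eps(\cdot)h^*_\eps$ exists on $[0,\tau]$ and satisfies
$\eps\|\nabla h_\eps\|_\infty\le\delta_0'$. Uniqueness on $[0,\tau]$ follows from
Proposition \ref{P:flow}(iv).

Let $\eta>0$ be small, and choose a smooth real $u$ with
$\|u-h^*\|_\infty<\eta$. For some fixed $\lambda>0$, Proposition \ref{P:exp}
applies to $u$. Thus $\Phi_\eps(t)u\to\Phi_0(t)u$ uniformly on
$[0,\tau]\times\TT$.

Now take $\lambda=0$. By Proposition \ref{P:flow}(ii) with $\alpha=0$,
$\|\Phi_0(t)u-h_0(t)\|_\infty\lesssim\eta$. With $\alpha=1/4$ we get, for small
$\eps$,
\[
\|h_\eps(t)-\Phi_\eps(t)u\|_\infty\lesssim(\ell/\rho)^{1/4}\eta^{1/4}.
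\]
This is $\lesssim\eta^{1/5}$ when $\rho\ge\eps\eta^{1/5}$. When
$\rho\le\eps\eta^{1/5}$, Proposition \ref{P:flow}(iii) shows that both solutions
are within $C\eta^{1/5}$ of their initial values, so the same bound holds. The
constants do not depend on $\eta$. Hence $h_\eps\to h_0$ uniformly on
$[0,\tau]\times\TT$.

For fixed $t_1\in(0,\tau)$ the functions $h_\eps(t_1)$ are bounded in
$C^{\sigma+3}$, so they converge in $C^1$. Lemma \ref{L:cont} gives existence and
convergence up to time $T$. At these later times the slope is $O(\eps)$, and
uniqueness follows again from Proposition \ref{P:flow}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Put $s=\gamma+\theta$ and $n=\lceil\theta/2\rceil$, and take $\sigma>s$. We
have
\[
|u_\lambda-b|_{\sigma'',\lambda}\le C\|h^*-b\|_\infty+C_b\lambda,\qquad
\eps|\nabla(u_\lambda-b)|_{\sigma+2,\lambda}\lesssim\eps .
\]
So there is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$ and small $\eps$,
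Propositions \ref{P:flow} and \ref{P:exp} apply with initial length $\lambda$ to
all $u_{\lambda'}$, $\lambda\le\lambda'\le2\lambda$. For these,
\begin{equation}\label{pieces}
|u_\lambda-u_{\lambda'}|_{\sigma'',\lambda}\lesssim\lambda^s,\qquad
\|u_\lambda-u_{\lambda'}\|_{(\lambda)}\lesssim(\lambda+\eps)\lambda^{s-1}.
\end{equation}
We use the following rule for sums over a dyadic sequence of lengths
$\lambda\le1$ and $0<\kappa<\sigma$:
\begin{equation}\label{sum}
|v_\lambda|_{\sigma,\lambda}\le\lambda^\kappa\ \text{ for all }\lambda
\quad\Longrightarrow\quad
\Big\|\sum_\lambda v_\lambda\Big\|_{C_*^\kappa}\lesssim1 .
\end{equation}
It holds because
$\|P_kv_\lambda\|_\infty\lesssim\lambda^\kappa\min\{1,(k\lambda)^{-\sigma}\}$.

Since $s-2j>\gamma$ for $j<n$, estimates \eqref{lipj}, \eqref{pieces} and
\eqref{sum} show that $h_j:=\lim_{\lambda\downarrow0}h_j[u_\lambda]$ exists in
$C([0,\tau],C_*^\gamma)$. For $j=0$ the limit is the given solution $h_0$. For
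$t>0$, both $h_j[u_\lambda]$ and $q_j[u_\lambda]$ converge in $C^{\sigma'}$. The
limits thus solve the hierarchy. By linear parabolic theory they are smooth for
$t>0$ and extend to $[0,T]$. For $j\ge1$ the mean of $h_j$ is zero.

Let $\lambda$ run through $2^{\mathbb Z}\eps$, and let $\Lambda$ be the largest
such number below $\lambda_0$. On $[0,\tau]$ we decompose
\begin{align*}
h_\eps-\sum_{j<n}\eps^{2j}h_j
={}&E_\eps[u_\Lambda]
+\sum_{\eps\le\lambda<\Lambda}\big(E_\eps[u_\lambda]-E_\eps[u_{2\lambda}]\big)\\
&-\sum_{j<n}\sum_{\lambda<\eps}\eps^{2j}\big(h_j[u_\lambda]-h_j[u_{2\lambda}]\big)
+D,
\end{align*}
where $D=\Phi_\eps h^*-\Phi_\eps u_\eps$. The first term is $O(\eps^{2n})$ in
$C^\sigma$. By \eqref{lipE} and \eqref{lipj}, the terms of the two sums are
bounded in $|\cdot|_{\sigma,\rho}$, $\rho\approx\lambda+t^{1/4}$, by constant
multiples of
\[
(\eps/\lambda)^{2n}\lambda^s\quad(\lambda\ge\eps)\qquad\text{and}\qquad
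(\eps/\lambda)^{2j}\lambda^s\quad(\lambda<\eps),
\]
respectively. As $2j<\theta\le2n$, both are at most $\eps^\theta\lambda^\gamma$.
By \eqref{sum}, the sums are $O(\eps^\theta)$ in $C_*^\gamma$.

Since $s>1$, we have $\|u_\lambda-h^*\|_{(0)}\to0$. Hence
$D=\sum_{\lambda<\eps}D_\lambda$ with
$D_\lambda=\Phi_\eps u_\lambda-\Phi_\eps u_{2\lambda}$. By Proposition
\ref{P:flow}(ii) and \eqref{pieces},
$\|D_\lambda\|_{(\rho)}\lesssim\eps\lambda^{s-1}$, where $\rho\ge\lambda$. This
gives $\|D\|_\infty\lesssim\eps^s$ and, by \eqref{sum},
$\|\nabla D\|_{C_*^{s-1}}\lesssim1$. Therefore
\[
\|P_kD\|_\infty\lesssim\min\{\eps^s,k^{-s}\}\le\eps^\theta k^{-\gamma}.
\]
We have proved \eqref{exp} on $[0,\tau]$. At $t_1=\tau/2$ all the lengths $\rho$
are bounded below, so the same estimates give an error $O(\eps^\theta)$ in $C^1$.
Lemma \ref{L:cont} with $t_2=\tau$ and $m>\gamma$ completes the proof of (i).

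(ii) Take $b=1$ and $h^*=1+a\sum_kk^{-s}\cos(kx_1)$. The proof of \eqref{exp} on
$[0,\tau]$ did not use that $h^*$ is real. It applies uniformly to complex $a$ in
a small disc, and the error is holomorphic in $a$.

Fix $\eta\in(0,1]$. For large $k$ let $\psi_k(a)$ be $k^s$ times the Fourier
coefficient of the error at $\xi=ke_1$, for $\eps=\eta/k$ and $t=k^{-4}$. By
\eqref{exp} the functions $\psi_k$ are uniformly bounded, and $\psi_k(0)=0$. The
derivative of $\Phi_\eps(t)$ at the constant $1$ is the multiplier \eqref{mult}.
Linearizing \eqref{formal} shows that the derivatives of the $h_j$ are its
Taylor coefficients in $\eps^2$. Thus $2\psi_k'(0)$ converges, as $k\to\infty$,
to the difference between $\exp(-\eta^{-1}\tanh\eta)$ and its Taylor polynomial
of degree $2n-2$ at $\eta=0$.

This function is not a polynomial, so we can choose $\eta$ such that the limit
is nonzero. By Cauchy's estimates there is a small real $a\ne0$ with
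$|\psi_k(a)|\ge c>0$ for all large $k$. For this datum and $\eps=\eta/k$, the
error in $C_*^\gamma$ is at least $ck^{\gamma-s}\approx\eps^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\sigma=7/2$ and put $v=h_\eps-h_0$.

\emph{Step 1: Lipschitz bounds.} Let $\eps\ge0$ be small, with $u_0=h^*$. Apply
Proposition \ref{P:flow}(ii), with $\lambda=\eps$, to $u_\eps$ and its small
translates. Since $\|u_\eps(\cdot+x')-u_\eps\|_{(\eps)}\lesssim|x'|$, we obtain
$|\nabla\Phi_\eps(t)u_\eps|_{\sigma+3,\rho}\lesssim1$. For $\eps>0$ apply it also,
with $\lambda=0$, to $h^*$ and $u_\eps$, using
$\|h^*-u_\eps\|_{(0)}\lesssim\eps$. Altogether, with $\rho$ belonging to
$\lambda=0$,
\begin{equation}\label{lip}
\|\nabla^ih_\eps(t)\|_\infty\lesssim\rho^{1-i},\qquad
1\le i\le6,\quad0<t\le\tau,\quad\eps\ge0 .
\end{equation}

\emph{Step 2: Double divergence form.} For $h=h_\eps$ write $f=f_\eps(h)$,
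$W=(1+\eps^2|\nabla h|^2)^{1/2}$, and
\[
\Pi=\eps^{-1}\int_0^{\eps h}p\,dY,\qquad
\Theta=\frac{\nabla h\otimes\nabla h}{W}
-\Big(\frac{|\nabla h|^2}{1+W}+\frac g2h^2\Big)I,
\]
with $\Pi=hf$ if $\eps=0$. Then $f\nabla h=\dv\Theta$, and the flux in \eqref{HS}
equals $\nabla\Pi-f\nabla h$. Hence
\begin{equation}\label{dd}
\p_th=\dv\dv(\Theta-\Pi I).
\end{equation}
By \eqref{lip} and the maximum principle for $p$, we have
$|\Theta|+|\Pi|\lesssim1/\rho$. Integrating \eqref{dd} for both solutions gives
\begin{equation}\label{early}
v(t)=\dv\dv V(t),\qquad\|V(t)\|_\infty\lesssim\eps^3\qquad(t\le2\eps^4).
\end{equation}
For these $t$ it follows that
$\|v\|_\infty\le\|S_\eps v\|_\infty+C\eps\|\nabla v\|_\infty\lesssim\eps$. With
\eqref{lip} we also get $|v|_{2,\eps}\lesssim\eps$ on $[\eps^4,2\eps^4]$.

\emph{Step 3: The equation for $v$.} Let $t\ge\eps^4$ and
$\varrho=t^{1/4}\approx\rho$. By \eqref{lip},
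$|f|_{4,\varrho}\lesssim\varrho^{-1}$. The function
\[
\tilde p=p-f-\tfrac12(\eps^2h^2-Y^2)\Delta f,
\]
extended evenly in $Y$, vanishes for $|Y|=\eps h$ and satisfies
$(\Delta+\p_Y^2)\tilde p=O(\eps^2\varrho^{-5})$. Comparison with a quadratic
function of $Y$ gives $\tilde p=O(\eps^4\varrho^{-5})$. After dilation by
$1/\eps$ the domain is uniformly of class $C^2$. The gradient estimate for
Poisson's equation up to the boundary therefore gives
$\nabla\tilde p=O(\eps^3\varrho^{-5})$. Since
\[
\Pi-hf=\tfrac13\eps^2h^3\Delta f+\eps^{-1}\int_0^{\eps h}\tilde p\,dY,
\]
we find $|\Pi-hf|_{1,\varrho}\lesssim\eps^2\varrho^{-3}$. Replacing $W$ by $1$
in $f$ and $\Theta$ causes an error that is no larger. Subtract the two
equations \eqref{dd}, and use
$h_\eps\Delta h_\eps-h_0\Delta h_0=h_0\Delta v+v\Delta h_\eps$. This yields
\begin{equation}\label{vdd}
\p_tv+\Delta(h_0\Delta v)=\dv\dv B,\qquad
|B|_{1,\varrho}\lesssim\eps^2\varrho^{-3}+\varrho^{-1}|v|_{2,\varrho}.
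\end{equation}

\emph{Step 4: Conclusion.} For $\tau'\le\tau$ let
\[
K:=\sup_{\eps^4\le t\le\tau'}\eps^{-2}\varrho\,|v(t)|_{2,\varrho}<\infty .
\]
Fix $t\in[2\eps^4,\tau']$ and $x_0\in\TT$, and put $b_0=h_0(t,x_0)$. By
\eqref{lip}, $\|\p_th_0(t')\|_\infty\lesssim t'^{-3/4}$, so that
\[
|b_0-h_0(t',x)|\lesssim|x-x_0|+(t-t')^{1/4}\qquad(t'\le t).
\]
Write \eqref{vdd} as
\[
\p_tv+b_0\Delta^2v=\dv\dv B+\Delta\big((b_0-h_0)\Delta v\big),
\]
and compute $\nabla^iv(t,x_0)$, $i\le2$, by Duhamel's formula starting at time
$\eps^4$. The kernel of $e^{-b_0(t-t')\Delta^2}$ is a Schwartz function on the
scale $(t-t')^{1/4}$.

By \eqref{early}, the initial value contributes at most
$C\eps^3\varrho^{-2-i}\le C\eps^2\varrho^{-1-i}$. The last term of the equation
contributes at most
\[
C\int_0^t(t-t')^{-(i+1)/4}K\eps^2t'^{-3/4}\,dt'\lesssim K\eps^2\varrho^{-i}.
\]
For the term with $B$, we put both divergences on the kernel if $t'\le t/2$, and
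only one of them if $t'\ge t/2$. By \eqref{vdd} the result is at most
\[
C\eps^2(1+K\varrho)\Big(\varrho^{-i-2}\int_0^{t/2}t'^{-3/4}dt'
+\varrho^{-4}\int_{t/2}^t(t-t')^{-(i+1)/4}dt'\Big)
\lesssim\eps^2(1+K\varrho)\varrho^{-1-i}.
\]
Together with Step 2, this gives $K\le C+C\tau'^{1/4}K$. Hence $K\lesssim1$ for a
small $\tau'$ independent of $\eps$.

The first estimate of the theorem is now proved on $[0,\tau']$. Moreover
$\|v(t_1)\|_{C^1}\lesssim\eps^2$ at $t_1=\frac12\min\{t_0,\tau'\}$. Lemma
\ref{L:cont} with $n=1$ gives the remaining assertions.
\end{proof}

\begin{remark}\label{R:glob}
We recall the standard energy criterion for $T^*=\infty$. Let $d=1$, $g=0$, and
let $h^*\in H^1$ be positive with mean $M$. The energy $\int|\p_xh_0|^2$ does not
increase. (Up to $t=0$ this follows by mollifying $h^*$ and using Proposition
\ref{P:flow}(ii).) If $h_0(t)$ attains its minimum at $x=0$, then
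\[
2\pi\big(M-\min h_0(t)\big)=\int_0^{2\pi}(\pi-x)\,\p_xh_0\,dx
\le\Big(\frac{2\pi^3}{3}\int|\p_xh^*|^2\Big)^{1/2}.
\]
If $\int|\p_xh^*|^2<6M^2/\pi$, then $h_0(t)$ stays in a compact set of positive
continuous functions. On such a set the existence time in Proposition
\ref{P:flow} is bounded below, and so $T^*=\infty$.
\end{remark}

\end{document}
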